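\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{de}[theo]{Definition}
\newtheorem{pr}[theo]{Proposition}
\newtheorem{co}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\Pf}{\noindent{\em Proof:} }
\newcommand{\Qed}{\hfill$\Box$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\title{Decomposition numbers for symplectic blob algebras:\\ all parameters and all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the simple modules and the decomposition matrix of the symplectic blob algebra over any field, for every value of its six parameters. The answer is an explicit formula without cancellation.

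The hardest case is that of a root of unity with both boundary parameters integral. There the composition factors of reducible cell modules come from simple modules of ordinary Temperley--Lieb algebras, by applying a Jones--Wenzl projector at each boundary. The decomposition numbers are unbounded, even in characteristic zero.

We deduce that the algebra on at least two strands is quasihereditary if and only if $\delta_L\delta_R\kappa_{LR}\neq0$.
\end{abstract}

\tableofcontents

\section{Introduction}

The symplectic blob algebra $b_n^x$ is a finite-dimensional diagram quotient of the Hecke algebra of type $\tilde C_n$. It was introduced by Martin, Green and Parker \cite{MGP}. They proved that it is generically semisimple, and that it is quasihereditary when its six parameters are all units. They left the non-semisimple representation theory as the main open problem. The corresponding problem with one boundary is solved in \cite{MW,CGM}.

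Several parts of the two-boundary problem have been settled since. De Gier and Nichols \cite{dGN} found a path basis and the Gram determinant for the largest cell module. Families of homomorphisms between cell modules are constructed in \cite{GMP2}. King, Martin and Parker \cite{KMP} found the blocks over $\mathbb C$, and the decomposition numbers in many cases where the bulk parameter $q$ is not a root of unity. Recently Bowman, Daugherty, De Visscher, Muth and Poulain d'Andecy \cite{BDDMP} graded the algebra, in characteristic other than two, and conjectured an algorithm for its graded decomposition numbers. To our knowledge the decomposition matrix itself has remained unknown in general, even over $\mathbb C$.

Our results are the following.
\begin{enumerate}
\item Theorem~\ref{main} gives the decomposition matrix of $b_n^x$, with no hypothesis on the field or on the parameters. Roots of unity, $q=\pm1$, characteristic two and vanishing parameters are all included. The dimensions of all simple modules follow.
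\item Theorem~\ref{qh} replaces the sufficient condition for quasiheredity in \cite{MGP} by a necessary and sufficient one.
\end{enumerate}
We work with ungraded modules, and do not prove the graded conjecture of \cite{BDDMP}.

Two known constructions are used. One is the path representation of \cite{dGN}, which we write in a form valid over any field. The other is the realisation of a boundary by a Jones--Wenzl projector, familiar from seam algebras \cite{MRR,LS,FP}. The main point is that each boundary has {\em two} such realisations, and that the resulting four families of modules account for every composition factor. The identity behind this, Proposition~\ref{four}, is modelled on the resolution of a simple $U_q(\mathfrak{sl}_2)$-module by two Verma modules. Spin chains with a Verma module at each end are studied in \cite{CGS}.

The paper is organised as follows. Section~\ref{chars} reduces identities in the Grothendieck group to a short list of traces. Section~\ref{paths} treats path modules and section~\ref{JW} treats Jones--Wenzl truncations. The main theorems are proved in section~\ref{rep}.

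\subsection{Preliminary definitions}\label{defs}

Throughout, $n\ge2$ and $k$ is an algebraically closed field of characteristic $p\ge0$. The simple modules are constructed below over the field generated by the parameters, so algebraic closure costs nothing. Fix $\delta,\delta_L,\delta_R,\kappa_L,\kappa_R\in k$, and write $\kappa$ for the sixth parameter $\kappa_{LR}$.

We use the affine symmetric realisation of $b_n^x$ from \cite[\S7]{MGP}, drawing only the strip between two reflection walls. A diagram is a non-crossing pairing of $n$ northern vertices, $n$ southern vertices, and an even number of points on each wall. The segments of each wall are coloured alternately white and black, starting with white at the top. A line joining the two walls is a {\em belt}. Diagrams are multiplied by stacking and then making the following removals.
\begin{itemize}
\item A closed loop gives a factor $\delta$.
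\item An arc with both ends on the left wall gives $\delta_L$ if the wall is white just inside its ends, and $\kappa_L$ if it is black. On the right wall the factors are $\delta_R,\kappa_R$.
\item A pair of belts gives $\kappa$.
\end{itemize}

The algebra is generated by $E_0=e$, $E_m=U_m$ $(0<m<n)$ and $E_n=f$ \cite{GMP1}. These satisfy
\begin{gather*}
e^2=\delta_Le,\qquad U_m^2=\delta U_m,\qquad f^2=\delta_Rf,\qquad E_mE_{m'}=E_{m'}E_m\quad(|m-m'|>1),\\
U_1eU_1=\kappa_LU_1,\qquad U_mU_{m\pm1}U_m=U_m,\qquad U_{n-1}fU_{n-1}=\kappa_RU_{n-1}.
\end{gather*}
Let $\A$ be the algebra defined by these relations, which do not involve $\kappa$. We regard $b_n^x$-modules as $\A$-modules, and write $[M]$ for the class of $M$ in the Grothendieck group of finite-dimensional $\A$-modules. Put
\[
I=\prod_{m\text{ odd}}E_m,\qquad J=\prod_{m\text{ even}}E_m .
\]
In $b_n^x$ we have $IJI=\kappa I$ and $JIJ=\kappa J$.

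A {\em triple} is an element $x=(i,j,r)$ of $\{0,1\}^2\times\Z$. Its {\em type} is $(i,j)$ and its {\em depth} is $r$. Its size, label and opposite are
\[
|x|=n-2r-i-j,\qquad l(x)=(-1)^{1-i}|x|,\qquad x^*=(1-i,\,1-j,\,n-1-r).
\]
Note that $|x^*|=-|x|$ and $l(x^*)=l(x)$. Put
\[
\Lambda=\{x : r\ge0,\ |x|\ge0\},\qquad \Lambda^+=\{x\in\Lambda : |x|>0\}.
\]
The label is a bijection from $\Lambda^+$ to $\{-n,\dots,n-1\}\setminus\{0\}$. There are two triples of size zero, and they are opposite.

For $|x|\ge0$ let $S(x)$ have as basis the upper half-diagrams with $|x|$ propagating lines, whose numbers of lines to the left and right walls have parities $i$ and $j$. Diagrams act by stacking. The result is zero if a propagating line is lost or a belt appears. If $r<0$ then $S(x)=0$. For $x\in\Lambda^+$ this is the cell module with label $l(x)$ in \cite{MGP}.

Every basis diagram is determined by its two halves, and is written $|d\rangle\langle d'|$. Fix a half-diagram $d_0$ without propagating lines. Let $W=W(\kappa)$ be the left ideal spanned by the diagrams $|d\rangle\langle d_0|$. This is the module with label $0$ in \cite{MGP}.

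The cell structure of \cite[\S8]{MGP} needs a little care at label $0$.
\begin{itemize}
\item If $\kappa\ne0$, divide each basis diagram with a belt by $\sqrt\kappa$. The resulting basis is cellular, with cell modules $W$ and $S(x)$, $x\in\Lambda^+$. The form on $W$ is non-zero because $IJI=\kappa I$. Write $L(W)$ for the simple head of $W$.
\item If $\kappa=0$, the diagrams with a belt span an ideal of square zero. The quotient is cellular, with cell modules $S(x)$, $x\in\Lambda$.
\end{itemize}
Put $\Lambda_\kappa=\Lambda^+$ in the first case and $\Lambda_\kappa=\Lambda$ in the second. Let $L(x)$ be the quotient of $S(x)$ by the radical of its form. By \cite{GL}, the non-zero $L(x)$ with $x\in\Lambda_\kappa$, together with $L(W)$ if $\kappa\ne0$, are the simple $b_n^x$-modules, without repetition.

\begin{de}
A triple $x=(i,j,r)\in\Lambda$ is {\em admissible} unless $i=1$ and $\delta_L=0$; or $j=1$ and $\delta_R=0$; or $x=(0,0,n/2)$ and $\delta=\kappa_L=\kappa_R=0$.
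\end{de}

\begin{lem}\label{adm}
$L(x)\neq0$ if and only if $x$ is admissible.
\end{lem}
\Pf The form is computed by gluing two half-diagrams, with the walls white at the level of the join. If its value is non-zero, every line leaving a wall returns to that wall. If $i=1$, some arc on the left wall then encloses the join, and the innermost such arc contributes $\delta_L$. Similarly $j=1$ forces a factor $\delta_R$. If $x=(0,0,n/2)$, then either there is a closed loop, or the arc from the highest point on some wall contributes $\kappa_L$ or $\kappa_R$.

Conversely, suppose $x\ne(0,0,n/2)$. Take $i$ lines to the left wall, $|x|$ propagating lines and $j$ lines to the right wall. Insert $r$ unnested cups just to the left of one of these lines, or just to its right. The two half-diagrams so obtained pair to $\delta_L^i\delta_R^j$. For $x=(0,0,n/2)$, pair $n/2$ unnested cups with themselves, with $n$ lines to the left wall, and with $n$ lines to the right wall. This gives $\delta^{n/2}$, $\kappa_L^{n/2}$ and $\kappa_R^{n/2}$. \Qed

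\subsection{Notation for the parameters}

Define sequences $[m]$, $\lambda_m$, $\rho_m$ $(m\in\Z)$, each satisfying $v_{m-1}+v_{m+1}=\delta v_m$, by
\[
[0]=0,\ [1]=1;\qquad \lambda_0=\delta_L,\ \lambda_1=\kappa_L;\qquad \rho_0=\delta_R,\ \rho_1=\kappa_R .
\]
Let $\ell$ be the least positive integer with $[\ell]=0$, or $\infty$ if there is none. If $\lambda_a=0$ then $\lambda_m=s[a-m]$ with $s=\lambda_{a-1}$. So if $\lambda$ has a zero but is not identically zero, its zeros form a coset of $\ell\Z$, or a single point when $\ell=\infty$. We call the parameters {\em integral} if both $\lambda$ and $\rho$ have a zero.

Put $\theta_m=\kappa_R$ if $m\equiv n\pmod 2$, and $\theta_m=\delta_R$ otherwise. The {\em critical values} are the polynomials in the five parameters defined by
\begin{equation}\label{crec}
c_0=0,\qquad c_m-c_{m-1}=(-1)^{m-1}\lambda_m\theta_m\quad(m\in\Z).
\end{equation}
For any triple put $c(x)=c_{l(x)}$. Thus $c(x^*)=c(x)$.

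\section{Character theory preliminaries}\label{chars}

\subsection{Reduction to traces}

A {\em commuting product} is a product $E$, possibly empty, of distinct generators no two of which have adjacent indices.

\begin{lem}\label{trace}
Let $R$ be a domain of characteristic zero containing five parameters with $\delta\ne0$, and let $R\to k$ be a homomorphism. Let $M,M'$ be modules for $\A$ over $R$, free of finite rank. Suppose that every commuting product, and every $(IJ)^h$ with $h\geq1$, has the same trace on $M$ as on $M'$. Then $[k\otimes M]=[k\otimes M']$.
\end{lem}
\Pf Work over the fraction field. We claim that, modulo commutators, every word is a multiple of a commuting product or of a power of $IJ$. Write the word on a circle. By induction on length, assume that it cannot be shortened. Let $\#_m$ count the occurrences of $E_m$, and call $E_{m\pm1}$ the neighbours of $E_m$.

Suppose $\#_m\ge2$. Between consecutive occurrences of $E_m$ there is at least one neighbour, and there are at least two if $0<m<n$. Otherwise a relation shortens the word. If $0<m<n$ and $\#_m=1$, there cannot be exactly one occurrence of a neighbour, since we could replace $U_m$ by $\delta^{-1}U_m^2$ and then shorten by two letters.

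If no two adjacent generators occur, the word is therefore a commuting product. Otherwise put $\#_{-1}=\#_1$ and $\#_{n+1}=\#_{n-1}$. Then
\[
2\#_m\le\#_{m-1}+\#_{m+1}
\]
whenever $E_m$ and one of its neighbours both occur. Starting from such an $m$ with $\#_m$ maximal, we see that all the $\#_m$ equal the same number $h$. Hence $E_0$ and $E_1$ alternate around the circle. Each gap between occurrences of $E_1$ contains exactly two neighbours, so $E_1$ and $E_2$ alternate, and so on. Up to commutations the word is thus $C^h$, where $C$ is the product of all the generators in some order. Any two such orders are related by commutations and cyclic rotations. This proves the claim.

All traces on $M$ and $M'$ now agree, and hence so do all characteristic polynomials. These specialise to $k$, where the Brauer--Nesbitt theorem applies. \Qed

\subsection{The critical values}

\begin{lem}\label{closed}
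Suppose $\delta=q+q^{-1}$ with $q^2\ne1$. Write $\{t\}=q^t+q^{-t}$ and $[t]=(q^t-q^{-t})/(q-q^{-1})$. Suppose $\lambda_m=s[\alpha-m]$ and $\rho_m=s'[\beta-m]$, where $q^\alpha,q^\beta$ are any non-zero scalars. Put
\[
\omega(x)=n-1-2r+(-1)^i\alpha+(-1)^j\beta,
\]
and let $\omega_0$ be $\alpha+\beta-1$ for $n$ even and $\alpha-\beta$ for $n$ odd. Then
\[
c(x)=(-1)^nss'\,\frac{\{\omega_0\}-\{\omega(x)\}}{(q-q^{-1})^2}.
\]
\end{lem}
\Pf Since $\omega(x^*)=-\omega(x)$, we may take $i=0$. With $l=l(x)$, the number $\omega(x)$ is $\alpha-l+\beta-1$ if $l\equiv n\pmod2$, and $\alpha-l-\beta$ otherwise. The identity $\{A+B\}-\{A-B\}=(q-q^{-1})^2[A][B]$ shows that the right side satisfies (\ref{crec}). \Qed

\begin{co}\label{link}
The following hold for all parameters, with $a,b\in\Z$.
\\ (i) Exchanging $\lambda$ with $\rho$ and $i$ with $j$ leaves $c(x)$ unchanged.
\\ (ii) If $\lambda_{(-1)^ia}=0$ then $c(i,j,r)=c(1-i,j,r-a)$.
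\\ (iii) If $\lambda_{(-1)^ia}=\rho_{(-1)^jb}=0$ then $c(i,j,r)-c(i,j,r')$ is a multiple of $[r-r']\,[n-1-r-r'+a+b]$.
\end{co}
\Pf Each is an identity of integer polynomials in $\delta$ and the remaining free parameters. In (ii) these are $s,\delta_R,\kappa_R$, and in (iii) they are $s,s'$. It suffices to check each at generic complex values. There we apply Lemma~\ref{closed}, with $\alpha=(-1)^ia$ in (ii) and (iii), and $\beta=(-1)^jb$ in (iii). \Qed

\subsection{Standard classes}

For every triple define
\[
X(x)=\begin{cases}[S(x)]&|x|\ge0,\\ [W(c(x))]-[S(x^*)]&|x|<0.\end{cases}
\]
All these modules are defined over the integer polynomial ring in the five parameters. By Corollary~\ref{link}(i), left-right reflection carries $X(i,j,r)$ to $X(j,i,r)$. We use this symmetry freely.

Let $E$ be a commuting product with $\varepsilon$ factors $e$, $\eta$ factors $f$ and $u$ factors $U_m$. Put $n_E=n-2u-\varepsilon-\eta$ and $w_E=\delta_L^\varepsilon\delta^u\delta_R^\eta$. Let $\rk_E(x)$ be the coefficient of $z^r$ in
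\[
z^{u+\varepsilon(1-i)+\eta(1-j)}\,\frac{(1+z)^{n_E}}{1-z}.
\]
The symmetry of binomial coefficients gives $\rk_E(x)+\rk_E(x^*)=2^{n_E}$.

\begin{pr}\label{std}
For $h\ge1$,
\begin{align*}
\tr(E\mid W)&=w_E\,2^{n_E},& \tr((IJ)^h\mid W)&=\kappa^h,\\
\tr(E\mid X(x))&=w_E\rk_E(x),& \tr((IJ)^h\mid X(x))&=\begin{cases}c(x)^h&|x|<0,\\0&|x|\ge0.\end{cases}
\end{align*}
The numbers $\rk_I(x),\rk_J(x)$ are both $0$ if $|x|>0$, and both $1$ if $|x|<0$. If $|x|=0$, one of them is $0$.
\end{pr}
\Pf Let $|x|\ge0$. A basis element of $S(x)$ with $h$ cups is specified by one of $\binom nh-\binom n{h-1}$ cup patterns, and one of $r-h+1$ ways of sharing lines between the walls. Summing over $h$ gives
\begin{equation}\label{dim}
\dim S(x)=\sum_{h\le r}\binom nh .
\end{equation}
The element $E$ maps $S(x)$ into the span of those half-diagrams that contain its northern cups and wall lines. It acts on this span by $w_E$. Deleting these cups and lines and applying (\ref{dim}) shows that the span has dimension $\rk_E(x)$. The same argument applies to $W$, where both parity classes occur.

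For $E=I$ or $J$ the span in $W$ is one-dimensional, and $IJI=\kappa I$ gives the trace of $(IJ)^h$. The upper halves of $I$ and $J$ have no propagating lines and have opposite parities. This gives the remaining statements for $|x|\ge0$. Those for $|x|<0$ follow by subtraction. \Qed

\begin{co}\label{easy}
(i) $[W(c(x))]=X(x)+X(x^*)$ for every triple $x$.
\\ (ii) If $\delta_L=0$ then $X(0,j,r)=X(1,j,r)$.
\end{co}
\Pf Apply Lemma~\ref{trace}. In (i) only $|x|=0$ needs checking, and then $c(x)=0$. In (ii), $w_E=0$ if $\varepsilon=1$, and $\rk_E$ does not depend on $i$ if $\varepsilon=0$. The two critical values agree by Corollary~\ref{link}(ii). The sizes differ by one, and if they are $0$ and $-1$ then the common critical value is $0$. \Qed

\section{Path modules}\label{paths}

\subsection{Construction}

In this subsection assume $\lambda_m\ne0$ for $|m|\le n$. Put $g_m=(-1)^m(\kappa-c_m)$. By (\ref{crec}),
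\begin{equation}\label{grec}
g_{m-1}+g_m=\lambda_m\theta_m,\qquad g_0=\kappa .
\end{equation}
Let $P(\kappa)$ have as basis the paths $\pi=(\pi_0=0,\pi_1,\dots,\pi_n)$ with steps $\pm1$. Let $\pi^{(m)}$ be the sum of the paths that agree with $\pi$ away from position $m$. Define
\begin{align*}
e\pi&=\lambda_0\pi\ \text{ if }\pi_1=1,&&\text{and $0$ otherwise};\\
U_m\pi&=\frac{\lambda_{\pi_m}}{\lambda_{\pi_{m-1}}}\,\pi^{(m)}\ \text{ if }\pi_{m-1}=\pi_{m+1},&&\text{and $0$ otherwise};\\
f\pi&=\frac{g_{\min(\pi_{n-1},\pi_n)}}{\lambda_{\pi_{n-1}}}\,\pi^{(n)}.
\end{align*}
An integer $m\equiv n-1\pmod 2$ with $|m|<n$ is a {\em cut} if $g_{m-1}g_m=0$. The cuts divide the set $\{-n,-n+2,\dots,n\}$ of endpoints into intervals.

For a triple $x$ put $m_x=(-1)^{1-i}(n-1-2r)$. Then $l(x)=m_x-j$ if $i=1$, and $l(x)=m_x-1+j$ if $i=0$. In $P(c(x))$ we have $g_{l(x)}=0$. Let $P(x)$ be the subspace spanned by paths with $\pi_n>m_x$ if $i=1$, and with $\pi_n<m_x$ if $i=0$. These are the paths with at most $r$ down steps, respectively at most $r$ up steps.

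\begin{pr}\label{path}
(i) $P(\kappa)$ is an $\A$-module. Its composition factors are the spans of the paths ending in a given interval.
\\ (ii) $P(x)$ is a submodule or a quotient of $P(c(x))$.
\\ (iii) $[P(\kappa)]=[W(\kappa)]$ and $[P(x)]=X(x)$.
\end{pr}
\Pf (i) Generators with non-adjacent indices commute, since neither changes a coordinate on which the other depends. The recursion for $\lambda$ gives $U_m^2=\delta U_m$. In $U_mU_{m\pm1}U_m$ the last two coefficients picked up are reciprocal, and in $U_1eU_1$ their product is $\lambda_1$. Equation (\ref{grec}) for $m\equiv n-1$ gives $f^2=\delta_Rf$. For $m\equiv n$ it gives $U_{n-1}fU_{n-1}=\kappa_RU_{n-1}$.

Let $Q$ be the projection onto paths with a given initial segment $(\pi_0,\dots,\pi_m)$, where $0<m<n$. Then $QU_mQ$ is a non-zero multiple of the projection for the longer segment with $\pi_{m+1}=\pi_{m-1}$. Starting from $e/\lambda_0$, induction shows that the projection onto each single path lies in the image of $\A$. Hence submodules are spanned by paths. The $U_m$ connect all paths with a given endpoint. The generator $f$ leads from endpoint $m+1$ to $m-1$ exactly when $g_m\ne0$, and from $m-1$ to $m+1$ exactly when $g_{m-1}\ne0$. This proves (i) and (ii).

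(iii) We apply Lemma~\ref{trace}, with the parameters indeterminate and the $\lambda_m$ inverted. A diagonal entry of a product of distinct generators is the product of their diagonal entries. In a commuting product $E$:
\begin{itemize}
\item $e$ forces an initial up step, and contributes $\delta_L$;
\item $U_m$ uses one step of each kind, and contributes $\delta$ after summing over $\pi_m$;
\item $f$ contributes $\delta_R$ after summing over $\pi_n$, except that in $P(x)$ the paths with $\pi_{n-1}=m_x$ contribute $j\delta_R$.
\end{itemize}
Counting the other $n_E$ steps gives the traces $w_E2^{n_E}$ and $w_E\rk_E(x)$.

Over the fraction field $I$ and $J$ are non-zero multiples of idempotents, so these traces give their ranks. In particular $I$ has rank one on $P(\kappa)$, and $\tr (IJ)^h=(\tr IJ)^h$. Now $\tr IJ=\tr E_0E_1\cdots E_n$. Only the path $(0,1,0,1,\dots)$ contributes to this trace, and its contribution telescopes to $g_0=\kappa$. If $|x|\ge0$, one of $I,J$ acts as zero on $P(x)$. The case $|x|<0$ follows because $P(x)$ and $P(x^*)$ are complementary. \Qed

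\subsection{Two consequences for arbitrary parameters}

Letting $e$ act as $\delta_L-e$ turns a module for the sequence $(\lambda_m)$ into a module for $(\lambda_{-m})$. We call this the {\em left twist}. The right twist is defined in the same way using $f$.

\begin{lem}\label{twist}
The left twist carries $X(i,j,r)$ to $X(1-i,j,r)$. The right twist carries it to $X(i,1-j,r)$.
\end{lem}
\Pf By Lemma~\ref{trace} we may take the parameters to be indeterminates, and use path modules. The map $\pi\mapsto-\pi$ identifies the left twist of a path module with the path module built from $\lambda_{-m}$ and $g_{-1-m}$. These again satisfy the recursion in (\ref{grec}). Since $l(1-i,j,r)=-1-l(i,j,r)$, the map carries $P(i,j,r)$ to $P(1-i,j,r)$. The right twist follows by symmetry. \Qed

\begin{pr}\label{Wsimple}
If $\kappa\notin\{c_{-n},\dots,c_{n-1}\}$ then $W$ is simple.
\end{pr}
\Pf Define a matrix $G$ by $|d_0\rangle\langle d|\cdot|d'\rangle\langle d_0|=G_{dd'}|d_0\rangle\langle d_0|$. Let $\Gamma$ be its determinant, an integer polynomial in the six parameters. For $\kappa\neq0$, the matrix $G$ is the Gram matrix of $W$ with rescaled rows and columns. So in that case $W$ is simple exactly when $\Gamma\ne0$.

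Put $F=\prod_{l=-n}^{n-1}(\kappa-c_l)$, which is divisible by $\kappa$. By Proposition~\ref{path}, $\Gamma$ is non-zero at every point, over every field, at which $F\prod_{|m|\le n}\lambda_m\neq0$. Hence each irreducible factor of $\Gamma$ in the integer polynomial ring divides $F\prod\lambda_m$. By symmetry it also divides $F\prod\rho_m$.

A common factor of $\lambda_m=[m]\kappa_L-[m-1]\delta_L$ and $\rho_{m'}$ lies in $\Z[\delta]$, so it divides both $[m]$ and $[m-1]$. It is therefore a unit. Thus every irreducible factor of $\Gamma$ divides $F$. \Qed

\section{Jones--Wenzl truncations}\label{JW}

\subsection{Temperley--Lieb algebras}

Let $TL_N$ be the Temperley--Lieb algebra with loop value $\delta$ and generators $\mathsf U_1,\dots,\mathsf U_{N-1}$, where $N\ge2$. For $t\geq1$ with $t\equiv N+1\pmod2$, let $\Delta_N(t)$ be its cell module with $t-1$ propagating lines. Let $L_N(t)$ be the quotient by the radical of the form. Both are zero for $t>N+1$. Otherwise $L_N(t)$ is simple, except that $L_N(1)=0$ when $\delta=0$.

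Suppose $\ell<\infty$. Put $p_0=1$ and $p_h=\ell p^{h-1}$ for $h\geq1$. Write a positive integer as $t=\sum_{h=0}^dt_hp_h$, with $0\le t_0<\ell$, with $0\le t_h<p$ for $h\geq1$, and with $t_d\ne0$. If $p=0$, use only $p_0$ and $p_1=\ell$, and put no upper bound on $t_1$. Define
\[
\supp t=\{t_dp_d\pm t_{d-1}p_{d-1}\pm\dots\pm t_0p_0\}.
\]
Every element of $\supp t$ lies between $1$ and $t$, and is congruent to $\pm t$ modulo $2\ell$. The decomposition numbers of $TL_N$ over any field are known \cite{Sp,STWZ}:
\begin{equation}\label{TL}
[\Delta_N(t)]=\sum_{t'\,:\;t\in\supp t'}[L_N(t')] .
\end{equation}

Now let $a,b\ge1$ satisfy $a,b\le\ell$, and put $N=n+a+b-2$. Let $\Pi\in TL_N$ be the product of the Jones--Wenzl idempotents on the first $a-1$ and the last $b-1$ strands. Put
\[
\hat e=[a-1]\,\Pi\mathsf U_{a-1}\Pi,\qquad \hat U_m=\Pi\mathsf U_{a-1+m},\qquad \hat f=[b-1]\,\Pi\mathsf U_{a+n-1}\Pi ,
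\]
with $\hat e=0$ if $a=1$ and $\hat f=0$ if $b=1$. The usual partial trace formula shows that these satisfy the relations of $\A$ with $\lambda_m=[a-m]$ and $\rho_m=[b-m]$.

Generators for algebras of the form $\Pi\,TL_N\Pi$ are studied in \cite{FP}. We give a short proof of the case needed here.

\begin{lem}\label{gen}
The elements $\hat e,\hat U_1,\dots,\hat U_{n-1},\hat f$ generate $\Pi\,TL_N\Pi$ as a unital algebra.
\end{lem}
\Pf Fix $N$ and induct on $a+b$. The case $a=b=1$ is trivial. By symmetry it is enough to pass from $(a,n)$ to $(a+1,n-1)$, where $a<\ell$. By Wenzl's recursion the new idempotent is $\Pi'=\Pi-\hat e/[a]$.

Let $\B_m$ be the unital subalgebra generated by $\hat U_m,\dots,\hat U_{n-1},\hat f$. Thus $\B_n$ is spanned by $\Pi$ and $\hat f$. Descending induction on $m$, using the relations, gives
\[
\hat U_m\B_{m+1}\hat U_m\subseteq\B_{m+1}\hat U_m,\qquad \B_m=\B_{m+1}+\B_{m+1}\hat U_m\B_{m+1}.
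\]
By hypothesis $\Pi\,TL_N\Pi$ is generated by $\Pi'$ and $\B_1$. Hence $\Pi'TL_N\Pi'$ is generated by $\Pi'\B_1\Pi'$. As $\Pi'$ commutes with $\B_2$, it is generated by $\Pi'\B_2$ and $\Pi'\hat U_1\Pi'$. These give the required generators. \Qed

\subsection{A four-term identity}

\begin{pr}\label{four}
Suppose $\lambda_m=s[a-m]$ and $\rho_m=s'[b-m]$, where $1\le a,b\le\ell$. Let $\A$ act through $e\mapsto s\hat e$, $U_m\mapsto\hat U_m$, $f\mapsto s'\hat f$. If $t=N+1-2r\ge1$, then
\[
[\Pi\Delta_N(t)]=X(0,0,r)-X(1,0,r-a)-X(0,1,r-b)+X(1,1,r-a-b).
\]
\end{pr}
\Pf Apply Lemma~\ref{trace} to the localisation of $\Z[\delta,s,s']$ at the kernel of its map to $k$. Over this local ring $\Pi$ is defined and $T=\Pi\Delta_N(t)$ is free. The traces are homogeneous in $s$ and $s'$. We may therefore compute them with $s=s'=1$ and $\delta=q+q^{-1}$, where $q$ is transcendental.

Let $V_a$ be the simple $U_q(\mathfrak{sl}_2)$-module of dimension $a$, and put $V_0=0$. Then $T$ is the multiplicity space of $V_t$ in $V_a\otimes V_2^{\otimes n}\otimes V_b$. The operator $\hat e/[a]$ projects $V_a\otimes V_2$ onto $V_{a-1}$, and similarly for $\hat f/[b]$. The operator $\hat U_m/\delta$ projects $V_2\otimes V_2$ onto $V_1$. By the Clebsch--Gordan rule, the rank of a commuting product $E$ on $T$ is the coefficient of $z^r$ in
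\[
(z^\varepsilon-z^a)(z^\eta-z^b)\,z^u\,\frac{(1+z)^{n_E}}{1-z}.
\]
This is the required alternating sum of values of $\rk_E$. So the traces of commuting products agree.

The ranks of $I$ and $J$ on $T$ are multiplicities in a tensor product of two simple modules, so they are at most one. Hence $\tr(IJ)^h=(\tr IJ)^h$. By Corollary~\ref{link} the four triples have a common critical value $c$. We claim that
\begin{equation}\label{claim}
\tr(IJ\mid T)=c\quad\text{if $I$ and $J$ both have rank one on $T$.}
\end{equation}
This will finish the proof. If $c=0$, both sides give trace zero for $(IJ)^h$. If $c\ne0$, none of the four triples has size zero. By Proposition~\ref{std}, the signed number of those of negative size then equals both the rank of $I$ and the rank of $J$. Both sides give $c^h$ times this number.

To prove (\ref{claim}) we use the theta-net formula \cite{KL}, in the following form. Consider the cup-cap joining the two innermost strands of $V_a\otimes V_b$, between the projectors, multiplied by $[a-1][b-1]$. It acts on the summand $V_t$ by
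\[
\Theta(a,b)=\Big[\frac{a+b-1-t}2\Big]\Big[\frac{a+b-1+t}2\Big]=\frac{\{a+b-1\}-\{t\}}{(q-q^{-1})^2}.
\]
If $n$ is even, straightening the two zigzags shows that $IJI$ is this operator times $I$. So $\tr IJ=\Theta(a,b)$, which is $c$ by Lemma~\ref{closed}.

If $n$ is odd, straightening shows that $\tr IJ$ is the trace of $\hat e\hat f$ on the multiplicity space of $V_t$ in $V_a\otimes V_2\otimes V_b$. By assumption $V_t$ occurs in $V_{a-1}\otimes V_b$ and in $V_a\otimes V_{b-1}$. It therefore occurs in $V_{a+1}\otimes V_b$. Write $\hat e=[a](1-\Pi')$, where $\Pi'$ projects $V_a\otimes V_2$ onto $V_{a+1}$. Then
\[
\tr\hat e\hat f=[a][b]-\Theta(a+1,b)=\frac{\{t\}-\{a-b\}}{(q-q^{-1})^2},
\]
which is again $c$ by Lemma~\ref{closed}. \Qed

\section{Representation theory of $b_n^x$}\label{rep}

\subsection{The multiplicity rule}

We define non-negative integers $d(x,y)$, for triples $x,y$ with $y$ of non-negative depth.

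\medskip\noindent{\bf Non-integral parameters.}
Suppose $\lambda$ has no zero. Put $d(x,y)=1$ if $x$ and $y$ have the same first entry, $c(x)=c(y)$ and $|y|\ge|x|$. Otherwise put $d(x,y)=0$. If $\lambda$ has a zero but $\rho$ has none, use the second entry in place of the first.

\medskip\noindent{\bf Integral parameters.}
Put
\[
a_0=\min\{m\ge1:\lambda_m=0\},\qquad a_1=\min\{m\ge0:\lambda_{-m}=0\},
\]
and define $b_0,b_1$ from $\rho$ in the same way. If $\lambda$ is identically zero then $(a_0,a_1)=(1,0)$. Otherwise $a_0+a_1=\ell$, and exactly one term is infinite when $\ell=\infty$. Define commuting operations $\sigma,\tau$ and a height $t$ by
\begin{gather*}
\sigma(i,j,r)=(1-i,\,j,\,r-a_i),\qquad \tau(i,j,r)=(i,\,1-j,\,r-b_j),\\
t(i,j,r)=n-1-2r+a_i+b_j .
\end{gather*}
If $a_i=\infty$, leave $\sigma$ undefined and replace $a_i$ by $-a_{1-i}$ in the height. Treat $b_j=\infty$ likewise.

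Put $\mu(x,y)=1$ if $x$ and $y$ have the same type $(i,j)$ and the following condition holds. Otherwise put $\mu(x,y)=0$.
\begin{itemize}
\item For $\ell<\infty$: \ $t(y)\ge1$ and $t(x)\in\supp t(y)$.
\item For $\ell=\infty$: \ either $x=y$, or one of $a_i,b_j$ is infinite and $t(y)=-t(x)>0$.
\end{itemize}
Finally put
\begin{equation}\label{rule}
d(x,y)=\sum_{g,h\ge0}\mu(\sigma^g\tau^hx,\;y),
\end{equation}
omitting undefined terms. Only terms of non-negative depth contribute, so the sum is finite.

\subsection{The decomposition matrix}

\begin{theo}\label{main}
Let the field and the six parameters be arbitrary, and let $y\in\Lambda_\kappa$ be admissible.
\\ (a) For $x\in\Lambda_\kappa$ we have $[S(x):L(y)]=d(x,y)$.
\\ (b) If $\kappa\neq c(x)$ for all $x\in\Lambda$, then $W$ is simple. Otherwise choose $x\in\Lambda$ of least size with $c(x)=\kappa$. Then
\[
[W:L(y)]=d(x,y)+d(x^*,y).
\]
(c) If $L(y)$ occurs in $S(x)$ then $c(y)=c(x)$. If it occurs in $W$ then $c(y)=\kappa$.
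\\ (d) If $\kappa\ne0$, then $L(W)$ occurs once in $W$, and in no $S(x)$.
\end{theo}
\Pf Part (d) is general cellular theory, and the first statement in (b) is Proposition~\ref{Wsimple}. Until Step~5 assume that the parameters are non-integral or that $\ell<\infty$.

In Steps 1 and 2 we construct a set $\Xi\supseteq\Lambda$ of triples of non-negative depth, and a module $D(y)$ for each $y\in\Xi$. Each $D(y)$ is simple or zero, and it is zero if $y\in\Lambda$ is inadmissible. For $x\in\Xi$ we shall have
\begin{equation}\label{star}
X(x)=\sum_{y\in\Xi}d(x,y)\,[D(y)].
\end{equation}
Moreover $d(x,x)=1$, and every other $y$ with $d(x,y)\ne0$ will satisfy $|y|>|x|$ and $c(y)=c(x)$.

\medskip\noindent{\em Step 1: non-integral parameters.}
By symmetry suppose that $\lambda$ has no zero. Then $\delta_L\kappa_L\neq0$. Let $\Xi$ consist of the triples with $0\le r\le n-1$.

Fix $x\in\Xi$ and consider $P(c(x))$. For $m\equiv n-1$ we have $g_{m-1}+g_m=\lambda_m\delta_R$. So at a cut exactly one of $g_{m-1},g_m$ vanishes if $\delta_R\ne0$, and both vanish if $\delta_R=0$. Hence $y\mapsto m_y$ is a bijection onto the set of cuts from the set of $y=(i,j,r)\in\Xi$ such that $i$ is the first entry of $x$, $c(y)=c(x)$ and $\delta_R^{\,j}\ne0$. (We read $\delta_R^{\,0}$ as $1$.)

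For such $y$, let $D(y)$ be the composition factor of $P(y)$ given by the interval adjacent to $m_y$. If $j=1$ and $\delta_R=0$, put $D(y)=0$. The factors of $P(x)$ are the non-zero $D(y)$ as above whose depth is at most that of $x$. For these $y$ the depth condition is equivalent to $|y|\ge|x|$. Now (\ref{star}) follows from Proposition~\ref{path}. The stated properties of $d$ are immediate.

\medskip\noindent{\em Step 2: integral parameters with $\ell<\infty$.}
Put $\hat a=a_i+i$ and $\hat b=b_j+j$. Both are at least $1$, and
\begin{equation}\label{sizes}
\begin{gathered}
t(x)=|x|+\hat a+\hat b-1,\\
|\sigma x|=|x|+2\hat a-1,\qquad |\tau x|=|x|+2\hat b-1 .
\end{gathered}
\end{equation}
Also $t(\sigma x)=t(x)+a_0+a_1$ and $t(\tau x)=t(x)+b_0+b_1$. Let $\Xi$ consist of the triples of non-negative depth with $t\ge1$. By (\ref{sizes}) it contains $\Lambda$. Put
\[
Y(x)=X(x)-X(\sigma x)-X(\tau x)+X(\sigma\tau x).
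\]
Since $X$ vanishes on triples of sufficiently negative depth, telescoping gives
\begin{equation}\label{tele}
X(x)=\sum_{g,h\ge0}Y(\sigma^g\tau^hx).
\end{equation}

Fix a type $(i,j)$. If $a_i=0$ then $i=1$ and $\delta_L=0$, so $Y$ vanishes on this type by Corollary~\ref{easy}(ii). The same holds if $b_j=0$. In these cases put $D(y)=0$ for all $y$ of this type.

Otherwise $1\le a_i,b_j\le\ell$. Apply the left twist if $i=1$ and the right twist if $j=1$. The two sequences become $s[a_i-m]$ and $s'[b_j-m]$. Here $s\ne0$ unless $\lambda$ is identically zero, in which case $a_i=1$ and $\hat e=0$. The same applies to $s'$. So Lemma~\ref{gen} gives a surjection
\[
\A\longrightarrow\Pi\,TL_N\Pi,\qquad N=n+a_i+b_j-2 .
\]
Let $D(y)$ be the pullback of $\Pi L_N(t(y))$. An idempotent truncation of a simple module is simple or zero, so $D(y)$ is simple or zero. If $y=(0,0,n/2)$ and $\delta=\kappa_L=\kappa_R=0$, then $a_0=b_0=1$ and $t(y)=1$, so $D(y)=0$. Thus $D(y)=0$ for every inadmissible $y$.

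For $z$ of this type with $t(z)\ge1$, Proposition~\ref{four} and Lemma~\ref{twist} give $Y(z)=[\Pi\Delta_N(t(z))]$. Truncation by $\Pi$ is exact, so (\ref{TL}) gives
\[
Y(z)=\sum_y\mu(z,y)[D(y)].
\]
Substituting in (\ref{tele}) proves (\ref{star}).

The operations $\sigma,\tau$ increase size by (\ref{sizes}), and preserve $c$ by Corollary~\ref{link}(i),(ii). If $\mu(z,y)=1$ and $y\ne z$, then $t(y)>t(z)$, so $|y|>|z|$. Also $t(y)\equiv\pm t(z)\pmod{2\ell}$, so $c(y)=c(z)$ by Corollary~\ref{link}(iii). This gives the stated properties of $d$.

\medskip\noindent{\em Step 3: the modules $S(x)$.}
We show that $D(x)\cong L(x)$ for $x\in\Lambda$, by descending induction on size. If $x$ is inadmissible, both are zero. If $x$ is admissible, $L(x)$ is a composition factor of $S(x)$ by Lemma~\ref{adm}. It is not isomorphic to any $L(y)$ with $|y|>|x|$. By (\ref{star}) and the inductive hypothesis it must be $D(x)$. Now (\ref{star}) is statement (a), and the first half of (c) follows.

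\medskip\noindent{\em Step 4: the module $W$.}
Choose $x$ as in (b), and put $z=x^*$. By Corollary~\ref{easy}(i), $[W]=X(x)+X(z)$. If $\kappa=0$ then $|x|=0$, so $z\in\Lambda$ and Step~3 suffices.

Suppose $\kappa\ne0$. There is no triple $y$ with
\begin{equation}\label{gap}
c(y)=\kappa,\qquad |z|<|y|\le0 .
\end{equation}
Indeed such a $y$ would satisfy $0\le|y^*|<|x|\le n$. This forces $y^*$ to have non-negative depth, contradicting the choice of $x$.

We check that $z\in\Xi$. Its depth lies between $0$ and $n-1$, which settles the non-integral case. In the integral case (\ref{sizes}) gives $|\sigma z|+|\tau z|=2t(z)$. If $t(z)\le0$, one of $\sigma z,\tau z$ would satisfy (\ref{gap}). So $t(z)\ge1$.

Apply (\ref{star}) to $z$. By (\ref{gap}) every term other than $D(z)$ has $y\in\Lambda^+$. Therefore
\[
[W]=[D(z)]+\sum_{y\in\Lambda^+}\bigl(d(x,y)+d(z,y)\bigr)[L(y)].
\]
Since $L(W)$ occurs in $W$, it must be $D(z)$. This proves (b) and the rest of (c).

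\medskip\noindent{\em Step 5: integral parameters with $\ell=\infty$.}
We reduce to a finite field. Choose a finitely generated subring $R\subset k$ containing the parameters, large enough that the following are defined over $R$ by invertible matrices:
\begin{itemize}
\item composition series of $W$ and of the $S(x)$;
\item the radicals of the forms, and the non-degenerate forms on the quotients;
\item isomorphisms of the composition factors with these quotients.
\end{itemize}
Let $M$ be large compared with $n$ and the finite $a_i,b_j$. Enlarge $R$ by inverting every non-zero element among the parameters, the differences of $\kappa,c_{-n},\dots,c_{n-1}$, and the $[m],\lambda_m,\rho_m$ with $|m|\le M$.

Reduce modulo a maximal ideal of $R$. The decomposition numbers, the admissible triples and the choice of $x$ in (b) are unchanged. The residue field is finite, so $\ell$ is replaced by a finite $\ell'>M$. Each finite $a_i$ is unchanged and each infinite one becomes $\ell'-a_{1-i}$; similarly for $b_j$. Steps 2--4 apply over the algebraic closure of this field.

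It remains to compare the two rules, for triples of depth at most $n$. A formerly undefined $\sigma$ or $\tau$ now produces negative depth, and so contributes nothing. Suppose that $\nu$ of the numbers $a_i,b_j$ were infinite. Then a height $t$ becomes $\nu\ell'+t$. If $\nu=0$, the support of this number is a single point. If $\nu\in\{1,2\}$ and $t\ge0$, the support is $\{\nu\ell'\pm t\}$, in every characteristic. If $\nu\in\{1,2\}$ and $t<0$, it contains no other number close to $\nu\ell'$. This is the rule for $\ell=\infty$. \Qed

The matrix in Theorem~\ref{main} is unitriangular on the admissible triples. With (\ref{dim}) and $\dim W=2^n$, it therefore gives the dimension of every simple module. The proof also constructs these modules in the hardest case.

\begin{co}
Suppose that the parameters are integral and $\ell<\infty$. Then every simple $b_n^x$-module, except possibly $W$ when $\kappa\notin\{c_{-n},\dots,c_{n-1}\}$, is the pullback of some $\Pi L_N(t)$ along one of the at most four surjections in Step~2. \Qed
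\end{co}

\begin{co}
Suppose that $p=0$ and $\ell<\infty$, and that the parameters are integral with neither $\lambda$ nor $\rho$ identically zero. For integers $u,r$ with $0\le u\ell\le r<n/2$,
\[
[S(0,0,r):L(0,0,r-u\ell)]=u+1 .
\]
\end{co}
\Pf The terms of type $(0,0)$ in (\ref{rule}) have $g$ and $h$ even, and depth $r-(g+h)\ell/2$. Their heights are congruent to $t(y)$ modulo $2\ell$, where $y=(0,0,r-u\ell)$. For $p=0$ the only such element of $\supp t(y)$ is $t(y)$. So we are counting even pairs with $g+h=2u$. \Qed

\subsection{Quasiheredity}

\begin{theo}\label{qh}
For $n\geq2$, the algebra $b_n^x$ is quasihereditary if and only if $\delta_L\delta_R\kappa\ne0$.
\end{theo}
\Pf Put $A=b_n^x$. If $\kappa\ne0$ then $A$ is cellular. A cellular algebra is quasihereditary exactly when it has as many simple modules as cells \cite{GL,KX}. By Lemma~\ref{adm} this happens exactly when $\delta_L\delta_R\ne0$.

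Now let $\kappa=0$. As a bimodule, $A$ is filtered with sections $S(x)\otimes S(x)$ for $x\in\Lambda$, and $S(x)\otimes S(x^*)$ for $|x|=0$. The latter come from the diagrams with a belt. Let $\xi,\xi'$ be primitive idempotents, with simple modules $L,L'$. By Corollary~\ref{easy}(i),
\begin{equation}\label{cartan}
\dim\xi A\xi'=[W:L][W:L']+\sum_{x\in\Lambda^+}[S(x):L][S(x):L'] .
\end{equation}
By Theorem~\ref{main}(c), the critical value is thus constant on each block.

Suppose that $A$ is quasihereditary. The sum of the blocks with critical value zero is non-zero, since it acts on $W$. It therefore has a heredity ideal $A\xi A$ with $\xi$ primitive. So
\[
\dim\xi A\xi=1,\qquad \dim A\xi A=\dim A\xi\cdot\dim\xi A .
\]
Let $L(y)$ be the simple module of $\xi$. Then $c(y)=0$ and $[W]=[S(y)]+X(y^*)$. For indeterminate parameters $X(y^*)$ is the class of a module, by Proposition~\ref{path}. Choosing a lattice over a valuation ring shows that it remains so on specialisation. Hence $L(y)$ occurs in $W$.

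By (\ref{cartan}), $L(y)$ occurs once in $W$ and in no $S(x)$ with $x\in\Lambda^+$. Thus $|y|=0$ and $\xi S(y^*)=0$. The filtration also gives $\dim A\xi=\dim\xi A=2^n$.

Let $\mathcal I$ be the span of the diagrams without propagating lines, an ideal of dimension $4^n$. The filtration shows that $\xi(A/\mathcal I)=0$, so $\xi\in\mathcal I$. Comparing dimensions gives $A\xi A=\mathcal I$. Every non-zero quotient $M$ of the left module $A\xi A$ has $\xi M\ne0$. But $S(y^*)$ is a non-zero quotient of $\mathcal I$, a contradiction. \Qed

\section{Discussion}

Theorem~\ref{main} settles the problem posed at the end of \cite{MGP}, at the level of composition factors. Each boundary enters only through the zeros of one recurrent sequence and the critical values. In the integral case, all dependence on the characteristic beyond the numbers $\ell,a_i,b_j$ comes from the ordinary Temperley--Lieb algebra.

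The value $\kappa=0$ is exceptional. For generic values of the other parameters there are then $2n+1$ simple modules. So the cell datum of \cite{MGP}, which has $2n$ cells, does not specialise to this value. This is why the case was treated separately in section~\ref{defs}.

Two finer questions remain. We have not determined the submodule lattices of the cell modules. We have also not determined the degrees of their composition factors in the grading of \cite{BDDMP}. Theorem~\ref{main} gives the value at $1$ of each graded decomposition number, so only these degrees are still needed to decide the conjecture made there.

\end{document}
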